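\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\eps{\varepsilon}
\def\T{\mathsf T}
\def\Tor{\mathsf T_d}
\def\sM{\mathsf M}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\sE{\mathscr E}
\def\fQ{\mathfrak Q}
\def\fI{\mathfrak I}
\def\fl{\mathfrak l}
\def\va{\mathbf a}
\def\vt{\mathbf t}
\def\vv{\mathbf v}
\def\vw{\mathbf w}
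\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\def\bxi{{\bm\xi}}
\def\e{\mathbf{\,e}}
\def\ep{\mathbf{\,e}_p}
\def\dimF{\dim_{\mathrm F}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Large Weyl sums]{Large Weyl sums: Fourier dimension, exact order and level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Shparlinski have shown that the vectors $(x_1,\ldots,x_d)$ with
$$
\left|\sum_{n=1}^N\exp\left(2\pi i(x_1n+\ldots+x_dn^d)\right)\right|\ge N^\alpha
$$
for infinitely many $N$ form a set of positive Hausdorff dimension in every cube. We prove that the Fourier dimension of this set is exactly $4(1-\alpha)/d$ for every $d\ge2$ and every $1/2<\alpha<1$. The same value is attained when the exact order of growth of the sums is prescribed, constant included, and we determine the Hausdorff dimension of these smaller sets up to a factor of three. We also show that the level set on which the growth exponent equals $\alpha$ always carries the full Hausdorff dimension of the exceptional set. In particular, this answers their question on multifractality. We give analogous results for monomial sums and for the discrepancy.
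\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Almost all Weyl sums exhibit square root cancellation. Chen and Shparlinski~\cite{ChSh1} initiated the study of the coefficients for which this fails by a power of the length, and proved that they form a set of positive Hausdorff dimension.

Here we strengthen their theorem in two directions. First, we replace the Hausdorff dimension by the Fourier dimension, which is never larger, and find its exact value. Second, we prescribe how large the sums are, instead of only bounding them from below. Both problems require upper bounds on Weyl sums far beyond the known pointwise estimates. We obtain them on average over suitable singular measures, and this allows us to treat all degrees and the whole range $1/2<\alpha<1$.

\subsection{Set-up and background}
Let $d\ge2$, $\Tor=(\R/\Z)^d$ and $\e(z)=\exp(2\pi iz)$. For $\vx\in\Tor$ put
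$$
S_d(\vx;N)=\sum_{n=1}^N\e(x_1n+\ldots+x_dn^d),\qquad
\sigma(\vx)=\limsup_{N\to\infty}\frac{\log|S_d(\vx;N)|}{\log N}.
$$
As in~\cite{ChSh1}, we consider the \emph{exceptional sets} and the \emph{level sets}
\begin{align*}
\cE_{\alpha,d}&=\{\vx\in\Tor:~|S_d(\vx;N)|\ge N^\alpha\text{ for infinitely many }N\},\\
\Omega_{\alpha,d}&=\{\vx\in\Tor:~\sigma(\vx)=\alpha\}.
\end{align*}
For $c>0$ we also introduce the \emph{sets of exact order}
$$
\cX_{\alpha,c,d}=\Bigl\{\vx\in\Tor:~\limsup_{N\to\infty}N^{-\alpha}|S_d(\vx;N)|=c\Bigr\}.
$$
Thus $\cX_{\alpha,c,d}\subseteq\Omega_{\alpha,d}$, and $\cX_{\alpha,c,d}\subseteq\cE_{\alpha,d}$ if $c>1$. We write $\cA(\fQ)=\cA\cap\fQ$ for the part of a set $\cA$ in a cube $\fQ$.

For $1/2<\alpha<1$ and any cube $\fQ$, it is shown in~\cite[Theorem~1.5]{ChSh1} that the Hausdorff dimension satisfies
\begin{equation}\label{eq:old}
\dim\cE_{\alpha,d}(\fQ)\ge
\begin{cases}3(1-\alpha)&\text{if }d=2,\\ 2\kappa_d(1-\alpha)&\text{if }d\ge3,\end{cases}
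\end{equation}
with an explicit positive constant $\kappa_d\le3/(4d)$. The same paper asks for $\dim\Omega_{\alpha,d}$, and whether it is positive for a set of $\alpha$ of positive measure~\cite[Questions~6.3 and~6.4]{ChSh1}.

Chen, Kerr, Maynard and Shparlinski~\cite[Theorem~2.3]{CKMS} have since shown that $\cE_{\alpha,d}$ has full measure for $\alpha<1/2$. For $1/2<\alpha<1$, by~\cite[Theorem~1.1]{ChSh2},
\begin{equation}\label{eq:upper}
\dim\cE_{\alpha,d}\le\min_{k=1,\ldots,d}\frac{(2d^2+4d)(1-\alpha)+k(k-1)}{2(1-\alpha)+2k}<d.
\end{equation}
In the same range Baker, Chen and Shparlinski~\cite[Theorem~2.1]{BCS} have proved that
\begin{equation}\label{eq:Gauss}
\dim\cE_{\alpha,2}=\min\{6(1-\alpha),\,3(1-\alpha)+1/2\}.
\end{equation}
For $d\ge3$ they improve~\eqref{eq:upper} when $\alpha$ is close to $1$, but their method does not improve~\eqref{eq:old}.

\subsection{Main results}
For a measure $\mu$ on $\T_m$ and $\bxi\in\Z^m$ let $\widehat\mu(\bxi)=\int\e(-\bxi\cdot\vx)\,d\mu(\vx)$.

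\begin{definition}
The Fourier dimension $\dimF\cA$ of a Borel set $\cA\subseteq\T_m$ is the supremum of those $s\in[0,m]$ for which there is a probability measure $\mu$ with $\mu(\cA)=1$ and $\widehat\mu(\bxi)=O(|\bxi|^{-s/2})$ for $\bxi\ne\mathbf0$.
\end{definition}

One always has $\dimF\cA\le\dim\cA$, and $\cA$ is called a \emph{Salem set} in the case of equality; see~\cite{EPS} for a background.

\begin{theorem}\label{thm:F}
For any $d\ge2$, $1/2<\alpha<1$, $c>0$ and any cube $\fQ\subseteq\Tor$,
$$
\dimF\cE_{\alpha,d}(\fQ)=\dimF\Omega_{\alpha,d}(\fQ)=\dimF\cX_{\alpha,c,d}(\fQ)=\frac{4(1-\alpha)}d.
$$
\end{theorem}

For $d\ge3$ this value is already at least $8/3$ times the bound~\eqref{eq:old}. By~\cite{CKMS} we have $\dimF\cE_{\alpha,d}=d$ for $\alpha<1/2$, so the Fourier dimension jumps from $d$ to $2/d$ as $\alpha$ passes through $1/2$.

The Hausdorff dimension of the same sets is much larger. Put
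$$
\fl(d,\alpha)=\min_{k=1,\ldots,d}\left(\frac{K_d(1-\alpha)}k+\frac{k-1}2\right),
$$
where $K_2=6$ and $K_d=d(d+1)/2+2$ for $d\ge3$.

\begin{theorem}\label{thm:H}
For any $d\ge2$, $1/2<\alpha<1$, $c>0$ and any cube $\fQ\subseteq\Tor$,
$$
\dim\cX_{\alpha,c,d}(\fQ)\ge\fl(d,\alpha).
$$
\end{theorem}

In particular $\dim\Omega_{\alpha,d}>0$ for every $1/2<\alpha<1$, which answers \cite[Question~6.4]{ChSh1}. By~\eqref{eq:Gauss}, Theorem~\ref{thm:H} is sharp for $d=2$. Since $d^2+2d\le3K_d$, the bound~\eqref{eq:upper} shows that it is always sharp up to a factor of three. The value of $\dim\cE_{\alpha,d}$ suggested in~\cite{CKMS}, see~\cite[Conjecture~1.2]{BCS}, is $\fl(d,\alpha)$ with $2d+2$ in place of $K_d$, and is therefore too small for $d\ge4$.

We do not determine $\dim\cE_{\alpha,d}$ for $d\ge3$. However, whatever its value is, nothing is lost in passing to the level set.

\begin{theorem}\label{thm:level}
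For any $d\ge2$, $1/2<\alpha<1$ and any cube $\fQ\subseteq\Tor$ we have
\begin{itemize}
\item[(i)] for $1/2<\gamma<\alpha$,
$$
\dim\cE_{\gamma,d}\ge\dim\cE_{\alpha,d}+4(\alpha-\gamma)/d;
$$
\item[(ii)] for the level set,
$$
\dim\Omega_{\alpha,d}(\fQ)=\lim_{\gamma\uparrow\alpha}\dim\cE_{\gamma,d}\ge\dim\cE_{\alpha,d}.
$$
\end{itemize}
\end{theorem}

Thus $\dim\Omega_{\alpha,d}(\fQ)$ does not depend on $\fQ$, and equals $\dim\cE_{\alpha,d}$ for all but countably many $\alpha\in(1/2,1)$.

We also treat the monomial sums $\sigma_d(x;N)=\sum_{n=1}^N\e(xn^d)$ and the sets
$$
\sE_{\alpha,d}=\{x\in\T_1:~|\sigma_d(x;N)|\ge N^\alpha\text{ for infinitely many }N\}.
$$

\begin{theorem}\label{thm:mon}
For any $1/2<\alpha<1$ and any interval $\fI\subseteq\T_1$ we have
\begin{itemize}
\item[(i)] $\dimF\sE_{\alpha,d}(\fI)=4(1-\alpha)/d$ for $d\ge2$;
\item[(ii)] $\dim\sE_{\alpha,d}(\fI)\ge(1+1/d)(1-\alpha)$ for $d\ge3$.
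\end{itemize}
\end{theorem}

Part~(ii) is given in~\cite[Theorem~1.7]{ChSh1} only for $\alpha\ge d/(d+2)$. Comparing with~\cite[Corollary~2.4]{BCS}, we see that $\sE_{\alpha,2}$ is a Salem set, and so is $\sE_{\alpha,3}$ for $\alpha>3/4$. For $d\ge4$, Theorem~\ref{thm:mon} shows that $\sE_{\alpha,d}$ is not a Salem set.

Several of our tools have well-known origins. The measures are infinite products of densities averaged over primes, as in the work of Kaufman~\cite{Kau}. Related uses of Riesz energies appear in~\cite{PeRe}, and the upper bound in Theorem~\ref{thm:F} is a second moment argument in the spirit of~\cite{DEL}. The polynomials behind Theorem~\ref{thm:H} for $d\ge3$ are those which govern the convergence of the singular series in Tarry's problem, studied by Hua~\cite{Hua}. For the analogous questions in Diophantine approximation see~\cite{Bug,CaHa,FrWh,HLW}.

\subsection{Applications to uniform distribution modulo one}
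Let $D_d(\vx;N)$ be the discrepancy, not divided by $N$, of the fractional parts of $x_1n+\ldots+x_dn^d$, $1\le n\le N$, and let
$$
\cD_{\alpha,d}=\{\vx\in\Tor:~D_d(\vx;N)\ge N^\alpha\text{ for infinitely many }N\}.
$$

\begin{theorem}\label{thm:D}
Let $d\ge2$.
\begin{itemize}
\item[(i)] If $0<s\le2/d$ and a probability measure $\mu$ on $\Tor$ satisfies $\widehat\mu(\bxi)=O(|\bxi|^{-s/2})$, then for $\mu$-almost all $\vx$,
$$
D_d(\vx;N)\le N^{1-ds/4+o(1)}\qquad\text{as }N\to\infty.
$$
\item[(ii)] For any $1/2<\alpha<1$ and any cube $\fQ\subseteq\Tor$,
$$
\dimF\cD_{\alpha,d}(\fQ)=4(1-\alpha)/d,\qquad\dim\cD_{\alpha,d}(\fQ)\ge\fl(d,\alpha).
$$
\end{itemize}
\end{theorem}

By~(ii), the exponent in~(i) cannot be lowered for any $s<2/d$. Hence $|\bxi|^{-1/d}$ is exactly the polynomial rate of Fourier decay which guarantees square root cancellation almost everywhere.

\section{Preliminaries}

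\subsection{Notation and conventions}
We use $U\ll V$ and $U=O(V)$ interchangeably, and $U\asymp V$ means $U\ll V\ll U$. The implied constants may depend on $d$, $\alpha$, $c$ and other fixed parameters, such as $s$ and $\eps$. We always assume that $1/2<\alpha<1$ and write
$$
\beta=1-\alpha,\qquad\vv(n)=(n,\ldots,n^d),\qquad f_\vx(Z)=x_1Z+\ldots+x_dZ^d.
$$
We put $z_+=\max\{z,0\}$, $\ep(z)=\e(z/p)$ and $|\bxi|=\max_j|\xi_j|$. The letter $p$ denotes a prime, $X$ runs over $1,2,4,8,\ldots$, and $I$ is a finite set of consecutive positive integers. A \emph{density} is a non-negative $C^\infty$-function with integral $1$, which we identify with the corresponding probability measure. Expectations are denoted by $\E$.

We repeatedly use two facts. A fixed reduced residue class contains $\gg P/\log P$ primes $p\in(P,2P]$ when $P$ is large. A non-zero integer vector of size $P^{O(1)}$ is divisible by only $O(1)$ of these primes.

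\subsection{Complete rational exponential sums}
For $\va\in\F_p^d$ let $T_{d,p}(\va)=S_d(\va/p;p)$. The Weil bound and the completion method, see~\cite[Chapters~11 and~12]{IwKow}, give the following.

\begin{lemma}\label{lem:Weil}
If $p>d$ and $a_d\ne0$, then $|T_{d,p}(\va)|\le(d-1)\sqrt p$ and, uniformly in $M$,
$$
S_d(\va/p;M)=Mp^{-1}T_{d,p}(\va)+O(\sqrt p\log p).
$$
\end{lemma}

\subsection{Distribution of large rational exponential sums}
It is proposed in~\cite[Section~6.3]{ChSh1} to study large complete sums by means of all affine substitutions, but the double sums which arise are not covered by the Deligne bound. We avoid these sums by using the Parseval identity.

\begin{lemma}\label{lem:Lp}
For every large prime $p\equiv-1\pmod{2d}$ there are $\tau_p\in[1/2,d]$ and a non-empty set $\cL_p\subseteq\F_p^{d-1}\times\F_p^*$ such that
\begin{equation}\label{eq:window}
\tau_p\le p^{-1/2}|T_{d,p}(\va)|\le\tau_p+1/\log p
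\end{equation}
for all $\va\in\cL_p$, and for every non-zero $\bxi\in\F_p^d$,
$$
W(\bxi)=\frac1{\#\cL_p}\sum_{\va\in\cL_p}\ep(\va\cdot\bxi)\ll\frac{(\log p)^{1/2}}p.
$$
For $d=2$ we have $\cL_p=\F_p\times\F_p^*$.
\end{lemma}

\begin{proof}
The average of $|T_{d,p}(\va)|^2$ over $a_1$ equals $p$. Hence, by Lemma~\ref{lem:Weil}, there are $\gg p^d$ vectors with $a_d\ne0$ and $|T_{d,p}(\va)|\ge\sqrt p/2$. We can therefore choose $\tau_p$ so that the set $\cL_p$ of \emph{all} $\va$ with $a_d\neq0$ which satisfy~\eqref{eq:window} has $\gg p^d/\log p$ elements. For $d=2$ all these sums have modulus $\sqrt p$, which gives the last assertion.

The set $\cL_p$ is invariant under the maps
$$
f_\va(Z)\mapsto\pm\left(f_\va(\lambda Z+b)-f_\va(b)\right),\qquad\lambda\in\F_p^*,\ b\in\F_p.
$$
Consequently $W(\bxi)=W(\bxi')$, where
\begin{equation}\label{eq:dual}
\xi_j'=\sum_{i=1}^j\binom ji\lambda^ib^{j-i}\xi_i,\qquad j=1,\ldots,d.
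\end{equation}
Let $i$ be the least index with $\xi_i\ne0$. If $i<d$, then
$$
\xi_i'=\lambda^i\xi_i,\qquad\xi_{i+1}'=(i+1)\lambda^ib\,\xi_i+\lambda^{i+1}\xi_{i+1},
$$
so $\bxi'$ takes at least $p(p-1)/d$ values. By the Parseval identity,
$$
\frac{p(p-1)}d|W(\bxi)|^2\le\frac{p^d}{\#\cL_p}\ll\log p.
$$
Now let $i=d$. We have $\gcd(d,p-1)=\gcd(d,2)$, and $p\equiv3\pmod4$ if $d$ is even. Thus every element of $\F_p^*$ is of the form $\pm\lambda^d$. Hence $a_d$ takes all non-zero values equally often on $\cL_p$, and $W(\bxi)=-1/(p-1)$.
\end{proof}

\subsection{A maximal inequality}
We need the usual Menshov--Rademacher argument in the following form.

\begin{lemma}\label{lem:max}
Let $z_1,z_2,\ldots$ be complex random variables and let $B$ be a non-decreasing function such that
$$
\E\Bigl|\sum_{n\in I}z_n\Bigr|^2\le B(X)\frac{\#I}X
$$
for all $X$ and all $I\subseteq[X,2X)$. Then
$$
\E\max_{M<2X}\Bigl|\sum_{n\le M}z_n\Bigr|\ll B(X)^{1/2}(\log2X)^2.
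$$
\end{lemma}

\begin{proof}
An initial segment of $[X,2X)$ is a disjoint union of dyadic intervals of distinct lengths. For each of the $O(\log2X)$ lengths, the largest sum over a dyadic subinterval of this length has mean square at most $B(X)$, as we see by adding over all such subintervals. It remains to sum over the lengths, and over the $O(\log2X)$ dyadic blocks which make up $[1,2X)$.
\end{proof}

\begin{lemma}\label{lem:decay}
Let $0<s\le2/d$ and let $\mu$ be a probability measure on $\Tor$ with $|\widehat\mu(\bxi)|\le C|\xi_d|^{-s/2}$ whenever $\xi_d\ne0$. Then
$$
\int\max_{M<2X}|S_d(\vx;M)|\,d\mu(\vx)\ll X^{1-ds/4}(\log2X)^2,
$$
where the implied constant depends only on $C$, $d$ and $s$. In particular, $\sigma(\vx)\le1-ds/4$ for $\mu$-almost all $\vx$.
\end{lemma}

\begin{proof}
For $m,n\in I\subseteq[X,2X)$ we have $|n^d-m^d|\ge|n-m|X^{d-1}$. Hence
$$
\sum_{m,n\in I}|\widehat\mu(\vv(n)-\vv(m))|\ll\#I\Bigl(1+\sum_{h\le X}(hX^{d-1})^{-s/2}\Bigr)\ll\#I\,X^{1-ds/2}.
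$$
Lemma~\ref{lem:max} gives the first assertion. The second follows from the Markov inequality and the Borel--Cantelli lemma.
\end{proof}

\subsection{Construction of measures}\label{sec:measures}
For $s>0$ and a signed measure $\mu$ on $\T_m$ put
$$
\|\mu\|_{\mathrm F,s}=\sup_{\bxi\in\Z^m}(1+|\bxi|)^{s/2}|\widehat\mu(\bxi)|,\qquad
\|\mu\|_{\mathrm H,s}^2=\sum_{\bxi\in\Z^m}(1+|\bxi|)^{s-m}|\widehat\mu(\bxi)|^2.
$$
The following facts are standard, see~\cite{HaRo} and~\cite[Chapter~8]{Mat}.

\begin{lemma}\label{lem:energy}
Let $0<s<m$. For probability measures $\mu$ on $\T_m$,
$$
\|\mu\|_{\mathrm H,s}^2\asymp\iint\operatorname{dist}(\vx,\vy)^{-s}\,d\mu(\vx)\,d\mu(\vy).
$$
If this is finite, then $\dim\cA\ge s$ for every Borel set with $\mu(\cA)>0$. Conversely, every Borel set $\cA$ with $\dim\cA>s$ carries a probability measure with $\|\mu\|_{\mathrm H,s}<\infty$.
\end{lemma}

For the rest of this subsection $\|\cdot\|$ is any fixed one of these norms.

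\begin{definition}
A sequence of densities $F_j$ is flat if $\|F_j-1\|\to0$. An open set $\cU$ is rich if there are a flat sequence $F_j$ and $\kappa>0$ such that
$$
\liminf_{j\to\infty}\int_\cU gF_j\ge\kappa\int_{\T_m}g
$$
for every continuous function $g\ge0$.
\end{definition}

Since $1+|\bxi+\bxi'|\le(1+|\bxi|)(1+|\bxi'|)$, multiplication by a fixed smooth function is bounded in the norm $\|\cdot\|$. Thus for any density $G$ and any flat sequence,
\begin{equation}\label{eq:mult}
\int GF_j\to1\qquad\text{and}\qquad\left\|\frac{GF_j}{\int GF_j}-G\right\|\to0.
\end{equation}

The next two lemmas use the same limiting procedure. We start with a density $G_1$ supported inside $\fQ$, and successively choose densities $G_{k+1}$ and open sets $\cU_k$ with
\begin{equation}\label{eq:step}
\supp G_{k+1}\subseteq\supp G_k,\qquad G_{k+1}(\cU_k)>1-2^{-k}.
\end{equation}
Suppose that at each step $\|G_{k+1}-G_k\|$ can be made arbitrarily small. For probability measures, convergence in norm implies weak convergence. Hence there is $\eta_k>0$ such that $\mu(\cU_k)>1-2^{-k}$ for every probability measure with $\|\mu-G_{k+1}\|\le\eta_k$. We require that
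$$
\|G_{k+1}-G_k\|\le2^{-k}\min\{1,\eta_1,\ldots,\eta_{k-1}\}.
$$
Then $G_k$ converges in norm to a probability measure $\mu$ on $\fQ$ with $\|\mu\|<\infty$ and $\mu(\cU_k)>1-2^{-k}$ for all $k$. By the Borel--Cantelli lemma, \emph{$\mu$-almost every point lies in $\cU_k$ for all large $k$.}

\begin{lemma}\label{lem:rich}
Given countably many rich sets and a cube $\fQ$, there is a probability measure $\mu$ on $\fQ$ with $\|\mu\|<\infty$ which gives full mass to each of these sets.
\end{lemma}

\begin{proof}
List the sets as $\cU_1,\cU_2,\ldots$, each of them infinitely often. It suffices to justify the step~\eqref{eq:step}. Fix $\eta>0$, and let $\theta$ be the supremum of $G(\cU_k)$ over all densities with $\supp G\subseteq\supp G_k$ and $\|G-G_k\|<\eta$.

Take such a density $G$, and let $F_j$ and $\kappa$ correspond to $\cU_k$. By~\eqref{eq:mult}, the density $GF_j/\int GF_j$ is also admissible for large $j$. For a continuous function $h$ with $0\le h\le\mathbf1_{\cU_k}$ we have
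$$
\theta\ge\liminf_{j\to\infty}\left(\int hGF_j+\int_{\cU_k}(1-h)GF_j\right)\ge\int hG+\kappa\int(1-h)G.
$$
We can make $\int hG$ arbitrarily close to $\theta$. Hence $\theta\ge\theta+\kappa(1-\theta)$, that is, $\theta=1$.
\end{proof}

To prescribe the exact order, we put
$$
\sM_L(\vx)=\sup_{M\ge L}M^{-\alpha}|S_d(\vx;M)|.
$$

\begin{lemma}\label{lem:exact}
Suppose that a flat sequence on $\Tor$ satisfies, for every $\delta>0$,
\begin{equation}\label{eq:exact}
\lim_{L\to\infty}\limsup_{j\to\infty}F_j\left(\{|\sM_L-c|\ge\delta\}\right)=0.
\end{equation}
Then for every cube $\fQ$ there is a probability measure $\mu$ with $\|\mu\|<\infty$ and $\mu(\cX_{\alpha,c,d}(\fQ))=1$.
\end{lemma}

\begin{proof}
Once $G_k$ has been chosen, every sufficiently large integer $L_k$ satisfies
\begin{equation}\label{eq:Lk}
\max G_k\cdot\limsup_{j\to\infty}F_j\left(\{|\sM_{L_k}-c|\ge1/k\}\right)<2^{-k}.
\end{equation}
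Put $G_{k+1}=G_kF_j/\int G_kF_j$ with a large $j$. By~\eqref{eq:mult}, this density is as close to $G_k$ as we wish, and it gives mass more than $1-2^{-k}$ to the set $\{|\sM_{L_k}-c|<1/k\}$. Every point of this set belongs to the open set
$$
\cU_k=\left\{\vx:~\Bigl|\max_{L_k\le M<L_{k+1}}M^{-\alpha}|S_d(\vx;M)|-c\Bigr|<1/k\right\}
$$
as soon as $L_{k+1}$ is large enough. We can therefore choose $L_{k+1}>L_k$ so that~\eqref{eq:step} holds, and~\eqref{eq:Lk} holds with $k+1$ in place of $k$. A point which lies in $\cU_k$ for all large $k$ belongs to $\cX_{\alpha,c,d}$.
\end{proof}

\subsection{Large Weyl sums near random rational points}\label{sec:random}
Let $P$ be a large integer; here $o(1)$ refers to $P\to\infty$. Choose a prime $p\in(P,2P]$ with $p\equiv-1\pmod{2d}$ uniformly at random. We define a random point $\vy\in\Tor$ in one of two ways.

\emph{Type~I} ($d\ge2$). Let $\vy=\va/p$, where $\va$ is uniform in the set $\cL_p$ of Lemma~\ref{lem:Lp}. Put
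$$
\rho=T_{d,p}(\va)/p,\qquad\rho_p=\tau_pp^{-1/2},\qquad N=P^{1/(2\beta)}.
$$

\emph{Type~II} ($d\ge3$). Choose integers $0\le b<p$ and $0\le a_j<p^j$, $j=1,\ldots,d$, uniformly and independently, and define $\vy$ by
$$
f_\vy(Z)=\sum_{j=1}^d\frac{a_j}{p^j}\left((Z-b)^j-(-b)^j\right).
$$
Put
$$
\rho=\e(f_\vy(b))/p,\qquad\rho_p=1/p,\qquad N=P^{1/\beta}.
$$
For fixed $p$ and $b$, the average of $\e(\bxi\cdot\vy)$ is the indicator function of the lattice $\Lambda_{p,b}\subseteq\Z^d$ given by
\begin{equation}\label{eq:lattice}
\sum_{i=1}^j\binom ji(-b)^{j-i}\xi_i\equiv0\pmod{p^j},\qquad j=1,\ldots,d.
\end{equation}

For both types $|\rho|=(1+o(1))\rho_p$ and $\rho_p\asymp N^{-\beta}$. Let $\nu_p$ be the distribution of $\vy$ for a given $p$, and let $\omega(\bxi)$ be the average of $|\widehat\nu_p(\bxi)|$ over $p$.

\begin{lemma}\label{lem:rational}
For both types the following statements hold.
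\begin{itemize}
\item[(i)] Uniformly in $I$,
$$
\sum_{m,n\in I,\ m\ne n}\omega(\vv(n)-\vv(m))\le(\#I)^2N^{-2\beta+o(1)}.
$$
\item[(ii)] If $\eps>0$ is small enough, then with probability $1-o(1)$,
$$
\max_{M\le N^{1+\eps}}|S_d(\vy;M)-\rho M|\le N^{\alpha-(d+2)\eps}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Consider Type~I. There are $O((\#I)^2/p)$ pairs $m\ne n$ with $m\equiv n\pmod p$, and Lemma~\ref{lem:Lp} applies to all other pairs. This gives~(i). Since $\sqrt p\log p=N^{\beta+o(1)}$ and $\beta<\alpha$, Lemma~\ref{lem:Weil} gives~(ii) for every $\vy$.

Consider Type~II, and fix $p$ and $b$. The vector $\vv(n)-\vv(m)$ lies in $\Lambda_{p,b}$ precisely when
$$
(n-b)^j\equiv(m-b)^j\pmod{p^j},\qquad j=1,\ldots,d.
$$
Since $p>d$, the cases $j=1$ and $j=d$ imply that either $m\equiv n\equiv b\pmod p$ or $m\equiv n\pmod{p^d}$. There are $O((\#I)^2/p^2)$ such pairs with $m\ne n$, which gives~(i).

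The terms with $n\equiv b\pmod p$ contribute $\rho M+O(1)$ to $S_d(\vy;M)$. By the above, Lemma~\ref{lem:max} applies to the remaining terms with $B(X)=X+2X^2P^{-3}$. Their largest partial sum with $M\le N^{1+\eps}$ thus has expectation at most
$$
N^{(1+\eps)/2+o(1)}+N^{\alpha-\beta/2+\eps+o(1)},
$$
and~(ii) follows from the Markov inequality.
\end{proof}

We now perturb $\vy$ so that the linear growth of the sums stops at the right moment. For $\vt\in\R^d$ let $J(\vt;v)=\int_0^v\e(f_\vt(u))\,du$. By the van der Corput lemma for the $d$th derivative,
\begin{equation}\label{eq:vdC}
J(\vt;v)\ll\min\{v,1\}\qquad\text{if }|t_d|\ge1/2.
\end{equation}
Put $\vt_0=(0,\ldots,0,1)$ and $A=\sup_{v>0}v^{-\alpha}|J(\vt_0;v)|$, so that $0<A<\infty$. Define the real number $N_p\asymp N$ by
\begin{equation}\label{eq:Np}
A\rho_pN_p^\beta=c.
\end{equation}
Let $\vw$ be an independent random vector with a fixed smooth density supported in $[-1,1]^d$, and let $\vt=\vt_0+\vw/\log P$. We denote by $F_P$ the density of the random point
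$$
\vx=\vy+(t_1/N_p,\ldots,t_d/N_p^d)\in\Tor.
$$
For every fixed $H>0$ we have
\begin{equation}\label{eq:Fhat}
\widehat F_P(\bxi)\ll\omega(\bxi)\left(1+\max_j\frac{|\xi_j|}{N^j\log P}\right)^{-H}.
\end{equation}

\begin{lemma}\label{lem:FP}
For both types, the sequence $F_P$ satisfies~\eqref{eq:exact}.
\end{lemma}

\begin{proof}
Fix a small $\eps>0$. We first consider $N^{1-\eps}\le M\le N^{1+\eps}$. The function $\e(f_\vt(u/N_p))$ has total variation $O(N^{d\eps})$ on $[0,M]$. By Lemma~\ref{lem:rational}~(ii) and partial summation, with probability $1-o(1)$ we have for all these $M$,
$$
S_d(\vx;M)=\rho N_pJ(\vt;M/N_p)+O(N^{\alpha-2\eps}).
$$
Writing $v=M/N_p$, we obtain
$$
M^{-\alpha}|S_d(\vx;M)|=|\rho|N_p^\beta\,v^{-\alpha}|J(\vt;v)|+O(N^{-\eps}).
$$
By~\eqref{eq:vdC}, the function $v^{-\alpha}|J(\vt;v)|$ is uniformly small for very small and very large $v$. On compact subsets of $(0,\infty)$ it tends uniformly to $v^{-\alpha}|J(\vt_0;v)|$. Hence, by~\eqref{eq:Np}, with probability $1-o(1)$,
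\begin{equation}\label{eq:middle}
\max_{N^{1-\eps}\le M\le N^{1+\eps}}M^{-\alpha}|S_d(\vx;M)|=c+o(1).
\end{equation}

For the other lengths we show that Lemma~\ref{lem:max} applies to $z_n=\e(f_\vx(n))$ with
\begin{equation}\label{eq:B}
B(X)=X+\min\{X,N\}^2N^{-2\beta+o(1)},
\end{equation}
where $o(1)$ does not depend on $X$. For $X\le N$ this follows from~\eqref{eq:Fhat} and Lemma~\ref{lem:rational}~(i).

Let $X>N$ and $I\subseteq[X,2X)$. If $1\le Z\le\#I$, then the pairs in $I$ with $|n-m|\le Z$ are covered by $O(\#I/Z)$ intervals of length $O(Z)$. Thus Lemma~\ref{lem:rational}~(i) gives
$$
\sum_{\substack{m,n\in I\\0<|n-m|\le Z}}\omega(\vv(n)-\vv(m))\le\#I\,ZN^{-2\beta+o(1)},
$$
and this clearly also holds for all other $Z>0$. Moreover,
$$
|n^d-m^d|N^{-d}\ge|n-m|XN^{-2}.
$$
We use~\eqref{eq:Fhat} with $H=2$ and sum over $Z=2^iN^2X^{-1}\log P$, $i\ge0$. This shows that the pairs $m\ne n$ contribute at most $\#I\,X^{-1}N^{2-2\beta+o(1)}$ to $\E|\sum_{n\in I}z_n|^2$, and~\eqref{eq:B} follows.

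Consequently, the supremum of $M^{-\alpha}|S_d(\vx;M)|$ over $M\ge L$ outside of $[N^{1-\eps},N^{1+\eps}]$ has expectation
\begin{align*}
&\ll\sum_{X>L/2}X^{1/2-\alpha}(\log2X)^2+N^{o(1)}\sum_{X\le N^{1-\eps}}(X/N)^\beta\\
&\qquad+N^{o(1)}\sum_{X>N^{1+\eps}/2}(N/X)^\alpha(\log2X)^2\\
&\ll L^{1/2-\alpha}(\log2L)^2+o(1).
\end{align*}
Together with~\eqref{eq:middle} and the Markov inequality, this gives~\eqref{eq:exact}.
\end{proof}

\section{Proofs of results on large Weyl sums}

\subsection{Preamble}
By Lemmas~\ref{lem:energy}, \ref{lem:exact} and~\ref{lem:FP}, the lower bounds in Theorems~\ref{thm:F} and~\ref{thm:H} reduce to showing that $F_P$ is flat in a suitable norm. For any fixed $\eps>0$, taking $H$ large in~\eqref{eq:Fhat}, we see that the frequencies outside of the box
\begin{equation}\label{eq:box}
|\xi_j|\le N^{j+\eps},\qquad j=1,\ldots,d,
\end{equation}
contribute $o(1)$ to either norm of $F_P-1$. So we only consider non-zero $\bxi$ in this box.

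\subsection{Proof of Theorem~\ref{thm:F}}
We use Type~I. Only $O(1)$ of the primes $p$ divide $\bxi$, and Lemma~\ref{lem:Lp} applies to the others. Hence
\begin{equation}\label{eq:omegaI}
\omega(\bxi)\le P^{-1+o(1)}=N^{-2\beta+o(1)},
\end{equation}
and therefore
$$
\|F_P-1\|_{\mathrm F,s}\le N^{(d+\eps)s/2-2\beta+o(1)}+o(1).
$$
If $s<4\beta/d$ and $\eps$ is small, this tends to zero. Thus $\dimF\cX_{\alpha,c,d}(\fQ)\ge4\beta/d$. Taking $c=2$, we get the same bound for $\cE_{\alpha,d}(\fQ)$ and $\Omega_{\alpha,d}(\fQ)$.

Conversely, suppose that $\widehat\mu(\bxi)\ll|\bxi|^{-s/2}$ with $s>4\beta/d$. Since $\beta<1/2$, we may assume that $s\le2/d$. By Lemma~\ref{lem:decay}, we have $\sigma(\vx)\le1-ds/4<\alpha$ for $\mu$-almost all $\vx$. As $\sigma(\vx)\ge\alpha$ on each of the three sets, they have $\mu$-measure zero. \qed

\begin{remark}
For Type~I the relation~\eqref{eq:middle} holds on the whole support of $F_P$. Hence for $c>1$ the support of our measure is contained in $\cE_{\alpha,d}(\fQ)$. The value of $\dimF\cE_{\alpha,d}(\fQ)$ is therefore the same if one only allows measures with compact support inside of the set.
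\end{remark}

\subsection{Proof of Theorem~\ref{thm:H}}
Fix $0<s<\fl(d,\alpha)$ and note that $s<d$. For $R=N^r\ge1$ let $R_j=\min\{R,N^{j+\eps}\}$, and let $\Sigma(R)$ be the sum of $\omega(\bxi)^2$ over the non-zero $\bxi$ with $|\xi_j|\le R_j$, $j=1,\ldots,d$. We split the box~\eqref{eq:box} into $O(\log N)$ dyadic ranges of $|\bxi|$. To show that $\|F_P-1\|_{\mathrm H,s}\to0$, it then suffices to find $\eta>0$ such that
\begin{equation}\label{eq:goal}
R^{s-d}\Sigma(R)\ll N^{-\eta+O(\eps)},\qquad0\le r\le d+\eps.
\end{equation}
The exponents below are piecewise linear and continuous in $r$, so we only need to check that they are negative on $[0,d]$.

\subsubsection{Case (i): $d=2$}
We use Type~I. Since $\cL_p=\F_p\times\F_p^*$, we have $\widehat\nu_p(\bxi)=0$ unless $p\mid\xi_1$. In the latter case $\widehat\nu_p(\bxi)$ equals $1$ if $p\mid\xi_2$, and $-1/(p-1)$ otherwise. For each $p$, the sum of $|\widehat\nu_p(\bxi)|^2$ over our frequencies with $\xi_1\ne0$ is thus $O(R_1R/P^2)$. Only $O(1)$ primes contribute to each such frequency. Using~\eqref{eq:omegaI} when $\xi_1=0$, we obtain
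$$
\Sigma(R)\le P^{-3+o(1)}R_1R+P^{-2+o(1)}R.
$$
The corresponding exponents of $N$ in~\eqref{eq:goal} are
$$
r(s-1)+\min\{r,1\}-6\beta\qquad\text{and}\qquad r(s-1)-4\beta.
$$
Since $s<6\beta$ and $s<3\beta+1/2<2\beta+1$, both are negative at $r=0,1,2$, and hence on $[0,2]$.

\subsubsection{Case (ii): $d\ge3$}
We use Type~II. By~\eqref{eq:lattice} we have $\Lambda_{p,b}\subseteq p\Z^d$, so a given $\bxi$ lies in these lattices for only $O(1)$ primes.

Suppose that $\bxi\in\Lambda_{p,b}$ but $\bxi\notin p^d\Z^d$. We divide the last congruence in~\eqref{eq:lattice} by the largest power of $p$ which divides $\bxi$. Since $p>d$, this shows that $b$ is a root of a non-zero polynomial over $\F_p$ of degree at most $d-1$. Therefore:
\begin{itemize}
\item $\omega(\bxi)=0$ outside of the union of the $O(P^2)$ lattices $\Lambda_{p,b}$;
\item $\omega(\bxi)\le P^{-2+o(1)}$ outside of the union of the $O(P)$ lattices $p^d\Z^d$;
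\item $\omega(\bxi)\le P^{-1+o(1)}$ in all cases.
\end{itemize}
In $\Lambda_{p,b}$, the coordinates $\xi_1,\ldots,\xi_{j-1}$ determine $\xi_j$ modulo $p^j$. Hence
$$
\Sigma(R)\le P^{-2+o(1)}\prod_{j=1}^d\left(1+\frac{R_j}{P^j}\right)+P^{-1+o(1)}\prod_{j=1}^d\left(1+\frac{R_j}{P^d}\right),
$$
where the second term is present only if $R\ge P^d$. In that case $R_1\ge P^2$, because $N>P^2$. Thus $1+R_1/P^d\ll R_1/P^2$, and the second term is absorbed by the first. The exponent in~\eqref{eq:goal} is therefore
\begin{align*}
E(r)&=r(s-d)-2\beta+\sum_{j=1}^d(\min\{r,j\}-\beta j)_+\\
&=r(s-d)-2\beta+\sum_{j=1}^d\left((r-\beta j)_+-(r-j)_+\right).
\end{align*}

For $r\ge\beta d$ this equals
$$
rs-K_d\beta-\sum_{j=1}^d(r-j)_+.
$$
The last expression is linear between consecutive integers. At $r=k\in\{0,\ldots,d\}$ it equals $ks-K_d\beta-k(k-1)/2$, which is negative since $s<\fl(d,\alpha)$. Hence $E(r)<0$ on $[\beta d,d]$.

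For $0<r<\beta d$, let $m$ and $n$ be the numbers of positive integers smaller than $r$ and $r/\beta$, respectively. Apart from finitely many $r$,
$$
r^2\frac{d}{dr}\frac{E(r)}r=2\beta+\frac{\beta n(n+1)}2-\frac{m(m+1)}2.
$$
This is positive if $m=0$. If $m\ge1$, then $m+1\le2m<r/\beta$, so $n\ge m+1$. As also $\beta(n+1)\ge r>m$, it is positive again. Thus $E(r)/r\le E(\beta d)/(\beta d)<0$. Finally $E(0)=-2\beta$, and~\eqref{eq:goal} follows. \qed

\subsection{Proof of Theorem~\ref{thm:level}}
For $d=2$ the result follows from Theorem~\ref{thm:H}, the formula~\eqref{eq:Gauss} and the inclusions $\Omega_{\alpha,d}\subseteq\cE_{\gamma,d}$, $\gamma<\alpha$. So let $d\ge3$. We show that adding random rational points to an arbitrary measure on $\cE_{\alpha,d}$ increases its dimension, at a controlled cost in the size of the sums. Put
$$
\cU_{\gamma,L}=\{\vx\in\Tor:~|S_d(\vx;M)|>M^\gamma\text{ for some }M\ge L\}.
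$$

\begin{lemma}\label{lem:improve}
Let $d\ge3$, $1/2<\gamma<\alpha<1$ and
$$
0<t<\dim\cE_{\alpha,d}+4(\alpha-\gamma)/d.
$$
Then every set $\cU_{\gamma,L}$ is rich for the norm $\|\cdot\|_{\mathrm H,t}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a flat sequence.} Choose $0<s<\dim\cE_{\alpha,d}$ with $0\le t-s<4(\alpha-\gamma)/d$. By Lemma~\ref{lem:energy} there is a probability measure $\mu$ on $\cE_{\alpha,d}$ with $\|\mu\|_{\mathrm H,s}<\infty$. Let
$$
\cA_X=\Bigl\{\vx:~\max_{M<2X}|S_d(\vx;M)|\ge X^\alpha\Bigr\}.
$$
Every point of $\cE_{\alpha,d}$ lies in infinitely many of these sets. By the Borel--Cantelli lemma, $\mu(\cA_X)\ge(\log X)^{-2}$ for infinitely many $X$, and we only consider such $X$. Let $\mu_X$ be the normalised restriction of $\mu$ to $\cA_X$. By Lemma~\ref{lem:energy}, $\|\mu_X\|_{\mathrm H,s}\ll(\log X)^2$.

Put $P=X^{2(\alpha-\gamma)-\eps}$ with a small $\eps>0$. Let $\Phi_X$ be the density of
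$$
\vz=\vx+\va/p+X^{-d}\vw.
$$
Here $\vx$ has distribution $\mu_X$, $p$ is a uniformly random prime in $(P,2P]$, $\va$ is uniform in $\F_p^d$, and $\vw$ is as in Section~\ref{sec:random}. The three summands are independent. For $0<|\bxi|\le X^{d+\eps}$ we have $|\widehat\Phi_X(\bxi)|\le P^{-1+o(1)}|\widehat\mu_X(\bxi)|$, while larger frequencies are negligible. Hence, if $\eps$ is small enough,
$$
\|\Phi_X-1\|_{\mathrm H,t}^2\le X^{(d+\eps)(t-s)+o(1)}P^{-2}+o(1)\to0.
$$

\emph{Step 2: the sums often remain large.} Fix $\vx\in\cA_X$, $p$, $a_3,\ldots,a_d$ and $\vw$. As $d\ge3$, this fixes $z_d$. Take $M<2X$ with $|S_d(\vx;M)|\ge X^\alpha$, and let $s_h$ be the part of this sum with $n\equiv h\pmod p$. Then
$$
S_d(\vx+\va/p;M)=\sum_{h\in\F_p}s_h\ep(f_\va(h)),\qquad V=\sum_{h\in\F_p}|s_h|^2\ge\frac{X^{2\alpha}}p.
$$
On average over $a_1$ and $a_2$, the second moment of this sum is $V$. Its fourth moment is at most $2V^2$, since $h_1+h_2$ and $h_1^2+h_2^2$ determine $\{h_1,h_2\}$. By the Paley--Zygmund inequality,
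$$
|S_d(\vx+\va/p;M)|^2\ge V/2\ge X^{2\gamma+\eps}/4
$$
with probability at least $1/8$. By partial summation,
$$
S_d(\vx+\va/p;M)\ll\max_{M'<2X}|S_d(\vz;M')|.
$$
Thus for large $X$, with conditional probability at least $1/8$, the point $\vz$ lies in
$$
\cV_X=\Bigl\{\vz:~\max_{M'<2X}|S_d(\vz;M')|\ge3X^\gamma\Bigr\}.
$$
It follows that $\int_{\cV_X}g\Phi_X\ge\frac18\int g\Phi_X$ for every continuous $g\ge0$ which depends only on $z_d$.

We pass to a subsequence along which the measures $\Psi_X=\mathbf1_{\cV_X}\Phi_X$ converge weakly. Since $\Phi_X\to1$ weakly, the limit is given by a measurable function $0\le\psi\le1$, and almost everywhere
$$
\psi^*(z_d)=\int\psi(\vz)\,dz_1\ldots dz_{d-1}\ge1/8.
$$

\emph{Step 3: equidistribution of the other coordinates.} Let $U$ be the automorphism of $\Tor$ given by $f_{U\vz}(Z)=f_\vz(Z+1)-f_\vz(1)$. Its power $U^b$ acts on frequencies by~\eqref{eq:dual} with $\lambda=1$. All orbits are infinite, except for the fixed points $(0,\ldots,0,\xi_d)$. So the $U$-invariant functions in $L^2(\Tor)$ are the functions of $z_d$, and by the mean ergodic theorem
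$$
\psi_B=\frac1B\sum_{b=1}^B\psi\circ U^b\to\psi^*\qquad\text{in }L^2(\Tor)\text{ as }B\to\infty.
$$
Define $\Phi_{X,B}$ and $\Psi_{X,B}$ by the same averaging. Fix $B$ and let $X\to\infty$. Then $\Psi_{X,B}\to\psi_B$ weakly. Also $\|\Phi_{X,B}-1\|_{\mathrm H,t}\to0$, because $U^b$ changes the size of a frequency by a bounded factor.

The moduli of $S_d(U^b\vz;M)$ and $S_d(\vz;M)$ differ by at most $2b$. Hence if $U^b\vz\in\cV_X$ with $b\le B$, and $X$ is large, then for some $M<2X$,
$$
M\ge|S_d(\vz;M)|\ge3X^\gamma-2B>\max\{M^\gamma,L\}.
$$
So $\vz\in\cU_{\gamma,L}$, and therefore $\mathbf1_{\cU_{\gamma,L}}\Phi_{X,B}\ge\Psi_{X,B}$.

Now let $X=X(B)$ grow sufficiently fast. Then the sequence $\Phi_{X(B),B}$ is flat and $\Psi_{X(B),B}\to\psi^*$ weakly. This shows that $\cU_{\gamma,L}$ is rich, with $\kappa=1/8$.
\end{proof}

We now apply Lemma~\ref{lem:rich} to the sets $\cU_{\gamma,L}$, $L=1,2,\ldots$, whose intersection lies in $\cE_{\gamma,d}$. By Lemma~\ref{lem:energy},
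$$
\dim\cE_{\gamma,d}\ge\min\{d,\,\dim\cE_{\alpha,d}+4(\alpha-\gamma)/d\}.
$$
In view of~\eqref{eq:upper}, this proves~(i).

To prove~(ii), let $t=\lim_{\gamma\uparrow\alpha}\dim\cE_{\gamma,d}$. Then $0<\dim\cE_{\alpha,d}\le t<d$ and $\dim\Omega_{\alpha,d}\le t$. Take a strictly increasing sequence $\gamma_k\to\alpha$ with $\gamma_1>1/2$. Since $t\le\dim\cE_{\gamma_{k+1},d}$, Lemma~\ref{lem:improve} with the exponents $\gamma_k<\gamma_{k+1}$ shows that $\cU_{\gamma_k,k}$ is rich for $\|\cdot\|_{\mathrm H,t}$.

Lemma~\ref{lem:rich} now gives a probability measure $\mu$ on $\fQ$ with $\|\mu\|_{\mathrm H,t}<\infty$ such that $\sigma(\vx)\ge\alpha$ for $\mu$-almost all $\vx$. For $\alpha<\gamma<1$ we have $\dim\cE_{\gamma,d}<t$ by~(i), and so $\mu(\cE_{\gamma,d})=0$ by Lemma~\ref{lem:energy}. Hence $\sigma(\vx)=\alpha$ for $\mu$-almost all $\vx$, and $\dim\Omega_{\alpha,d}(\fQ)\ge t$. \qed

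\section{Proof of results on large monomial sums}

\subsection{Preamble}
The upper bound in Theorem~\ref{thm:mon}~(i) follows as in Theorem~\ref{thm:F}, by applying Lemma~\ref{lem:decay} to measures on the last coordinate axis. For the lower bounds, by Lemmas~\ref{lem:energy} and~\ref{lem:rich} it suffices to show that the sets
$$
\cU_L=\{x\in\T_1:~|\sigma_d(x;M)|>M^\alpha\text{ for some }M\ge L\}
$$
are rich for the appropriate norms. Below $w$ is an independent random variable with a fixed smooth density supported in $[0,1/10]$. Thus $\operatorname{Re}\e(wu^d)\ge4/5$ for $0\le u\le1$.

\subsection{Proof of Theorem~\ref{thm:mon} (i)}
Put $N=\lceil(100P)^{1/(2\beta)}\rceil$. Let $F_P$ be the density of $x=a/p+w/N^d$, where $p$ is a uniformly random prime in $(P,2P]$ with $p\equiv1\pmod d$, and $a$ is uniform in $\F_p$. For $0<|\xi|\le N^{d+\eps}$ we have $|\widehat F_P(\xi)|\le P^{-1+o(1)}$, and larger frequencies are negligible. So $F_P$ is flat for $\|\cdot\|_{\mathrm F,s}$ whenever $s<4\beta/d$.

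The sum $\sigma_d(a/p;p)$ is constant on the cosets of the group of $d$th powers in $\F_p^*$, and its mean square over $a\in\F_p^*$ is $(d-1)p$. Hence it has modulus at least $\sqrt p$ on some coset $\mathcal C_p$. For $a\in\mathcal C_p$ and large $P$, Lemma~\ref{lem:Weil} and partial summation give
$$
|\sigma_d(x;N)|\ge\tfrac45Np^{-1/2}+O(\sqrt p\log p)>N^\alpha.
$$
By Lemma~\ref{lem:Weil} we also have $\sum_{a\in\mathcal C_p}\ep(a\xi)\ll\sqrt p$ for $p\nmid\xi$. Thus the part of $F_P$ which comes from $a\in\mathcal C_p$ converges weakly to the constant $1/d$. Hence $\cU_L$ is rich, with $\kappa=1/d$. \qed

\subsection{Proof of Theorem~\ref{thm:mon} (ii)}
Put $N=\lceil(10P)^{1/\beta}\rceil$. Let $F_P$ be the density of $x=a/p^d+w/N^d$, where $p$ is a uniformly random prime in $(P,2P]$ and $a$ is uniform modulo $p^d$. For $0<s<(1+1/d)\beta$ and a small $\eps>0$,
\begin{align*}
\|F_P-1\|_{\mathrm H,s}^2&\le P^{-2+o(1)}\sum_{P<p\le2P}\ \sum_{1\le k\le N^{d+\eps}/p^d}(kp^d)^{s-1}+o(1)\\
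&\le N^{(d+\eps)s}P^{-d-1+o(1)}+o(1)\to0.
\end{align*}
The multiples of $p$ contribute at least $\frac45\lfloor N/p\rfloor\ge3N^\alpha$ to the real part of $\sigma_d(x;N)$. If $p\nmid n$, the congruence $m^d\equiv n^d\pmod{p^d}$ has at most $d$ solutions $m$ modulo $p^d$. So the mean square over $a$ of the sum of the remaining terms is
$$
O(N+N^2P^{-d})=o(N^{2\alpha}).
$$
Hence $F_P(\cU_L)\to1$, and $\cU_L$ is rich with $\kappa=1$. \qed

\section{Proof of results on poorly distributed polynomials}

\subsection{Exponential sums and the discrepancy}
The inequalities of Koksma and of Erd\H{o}s and Tur\'an, see~\cite[Theorems~1.14 and~1.21]{DrTi}, give for $M<2X$,
\begin{equation}\label{eq:ET}
S_d(\vx;M)\ll D_d(\vx;M)\ll1+\sum_{h\le2X}\frac{|S_d(h\vx;M)|}h.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:D}}
The images of $\mu$ under the maps $\vx\mapsto h\vx$ satisfy the hypothesis of Lemma~\ref{lem:decay} with the same constant $C$. Hence, by~\eqref{eq:ET},
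$$
\int\max_{M<2X}D_d(\vx;M)\,d\mu(\vx)\ll X^{1-ds/4}(\log2X)^3.
$$
The Borel--Cantelli lemma gives~(i), and with it the upper bound on the Fourier dimension in~(ii). By~\eqref{eq:ET} we also have $\cX_{\alpha,c,d}\subseteq\cD_{\alpha,d}$ for a sufficiently large $c$. The lower bounds thus follow from Theorems~\ref{thm:F} and~\ref{thm:H}. \qed

\section{Open problems and conjectures}

Theorem~\ref{thm:F} settles the problem for the Fourier dimension. For the Hausdorff dimension we have obtained no new upper bound. We expect that the rational points of Type~II are the most numerous source of large sums, which leads to the following.

\begin{conj}\label{conj}
For $d\ge3$ and $1/2<\alpha<1$ we have
$$
\dim\cE_{\alpha,d}=\dim\Omega_{\alpha,d}=\fl(d,\alpha).
$$
\end{conj}

By Theorems~\ref{thm:H} and~\ref{thm:level}, it is enough to prove the upper bound for either one of these two families of sets. Since $\fl(d,1/2)<d$ for $d\ge3$, Conjecture~\ref{conj} predicts that the Hausdorff dimension, like the Fourier dimension, jumps at $\alpha=1/2$. By~\eqref{eq:Gauss} there is no such jump for $d=2$. We have not been able to prove even this consequence.

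\begin{question}
Let $d\ge3$. Is it true that $\lim_{\alpha\downarrow1/2}\dim\cE_{\alpha,d}<d$? Is $\dim\cE_{\alpha,d}$ continuous for $1/2<\alpha<1$?
\end{question}

By Theorem~\ref{thm:level}, a positive answer to the second question would give $\dim\Omega_{\alpha,d}=\dim\cE_{\alpha,d}$ without exceptions.

\end{document}
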